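# Conductors and Quasi-Valuations Extending a Valuation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $v$ be a valuation on a field $F$, with valuation ring $O_v$, and let $E/F$ be a finite field extension. Sarussi proved that a subring $R$ of $E$ with field of fractions $E$ and $R\cap F=O_v$ is the ring of a quasi-valuation on $E$ extending $v$. We prove this in a few lines, by taking as the value of a nonzero $x$ its conductor $\{a\in F\mid ax\in R\}$, in the ordered monoid of $O_v$-submodules of $F$. The argument works in any $F$-algebra, and it recovers Sarussi's filter quasi-valuation.

We also give short direct proofs of the properties of $R$ that accompany the theorem: lying over, going down, incomparability, equality of Krull dimensions, going up under a torsion hypothesis, and bounds on the prime spectrum.

## §0 Introduction

Let $F$ be a field with a valuation $v$ of arbitrary rank. Following Sarussi [Sa1], consider an abelian monoid $M$ with a total order such that $\alpha\le\beta$ implies $\alpha+\gamma\le\beta+\gamma$, and adjoin to it a largest, absorbing element $\infty$. A map $w$ from a ring $A$ to $M\cup\{\infty\}$ is a *quasi-valuation* if, for all $x,y\in A$,

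(B1) $w(0)=\infty$;

(B2) $w(xy)\ge w(x)+w(y)$;

(B3) $w(x+y)\ge\min\{w(x),w(y)\}$.

Put $O_w=\{x\in A\mid w(x)\ge0\}$. If $A$ contains $F$ and $w$ extends $v$, then $O_w$ is a subring with $O_w\cap F=O_v$. The main theorem of [Sa1] is the converse.

**Main Theorem** ([Sa1, Theorem 9.35]). *Let $E/F$ be a finite field extension, and let $R$ be a subring of $E$ with field of fractions $E$ and $R\cap F=O_v$. Then $R$ and $v$ induce a quasi-valuation $w$ on $E$ which extends $v$ and has $O_w=R$.*

Sarussi concludes that $R$ has the properties of a quasi-valuation ring, and lists them in [Sa1, Theorem 9.38].

The proof in [Sa1, §9] has several stages. It builds a quasi-valuation on $R$ alone, with values in the monoid of cuts of the value group (9.13–9.19). It then proves homogeneity under $O_v$ (9.23–9.25). Next it passes to $R\otimes_{O_v}F$, where well-definedness must be checked and the axioms verified a second time (9.29–9.31). Finally it computes the ring of the extended map and its restriction to $F$ (9.32, 9.34). The later papers [Sa3] and [Sa4] recall the same route, and we know of no other proof in the literature.

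Here the map is defined on all of $E$ at once, by
$$w(x)=\{a\in F\mid ax\in R\}\qquad(x\ne0).$$
This module is itself the value of $x$. Axioms (B2) and (B3) then express the closure of $R$ under multiplication and addition, and $w|_F=v$ expresses $R\cap F=O_v$. The proof needs no cuts, homogeneity lemma, tensor product or choice of representatives.

The ingredients have a history. The closest observation is Sarussi's own: any quasi-valuation that extends $v$ and has ring $R$ satisfies $w(x)\ge v(a)$ iff $xa^{-1}\in R$ (see [Sa2, §2] and the proof of [Sa1, Proposition 10.12]). We turn this consequence into the definition. The result is an analogue, in arbitrary rank, of the classical gauge $\inf\{|a| : x\in aR\}$ of a lattice (cf. [Sch, §2], [CM, §1.1]), with no infimum taken. Baetica and Van Oystaeyen [BV] attach value functions to the filtration of an algebra by the sets $aR$. Measuring elements by colon sets goes back at least to Samuel [Sam] and Manis [Man]. The correspondence between submodules of $F$ and final subsets of the value group is in [Bo, §3], and is recalled in [Sa1, Remark 9.22].

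Rings have $1\ne0$, and subrings contain $1$. We use the following symbols:

- $O_v$, $I_v$, $\Gamma_v$: the ring, maximal ideal and value group of $v$.
- $h(Q)$, $\text{K-dim}\,R$: height and Krull dimension, with values in $\{0,1,2,\dots,\infty\}$.
- $I_E(R)$: the integral closure of $R$ in $E$.

Section 1 proves the Main Theorem and compares the two constructions. Section 2 treats lying over, going down, incomparability and dimension. Section 3 treats going up and the number of prime ideals, and ends with the full list of properties. No result of [Sa1] is used in any proof.

## §1 The Conductor Quasi-Valuation

We first describe the monoid of values and then construct the quasi-valuation. Lemma 1.1 and Theorem 1.2 make up the whole proof of the Main Theorem.

Let $\mathcal S$ be the set of all $O_v$-submodules of $F$, ordered by inclusion. Under the usual product of submodules it is an abelian monoid with neutral element $O_v$, and the product respects inclusion.

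**Lemma 1.1.** *The order on $\mathcal S$ is total, and $v(c)\mapsto c^{-1}O_v$ is an embedding of ordered monoids $\Gamma_v\to\mathcal S$.*

*Proof.* Let $I,J\in\mathcal S$ and $a\in I\setminus J$. For $b\in J$ we have $a\notin bO_v$, so $b\in aO_v\subseteq I$. Thus $J\subseteq I$. For $c,d\in F^\times$ we have $(cd)^{-1}O_v=(c^{-1}O_v)(d^{-1}O_v)$, and $v(c)\le v(d)$ iff $c^{-1}O_v\subseteq d^{-1}O_v$. Q.E.D.

We identify $\Gamma_v$ with its image. For values in $\mathcal S$, the symbols $+$, $0$, $\ge$ and $\min$ of §0 therefore mean product, $O_v$, $\supseteq$ and intersection.

**Theorem 1.2.** *Let $A$ be an $F$-algebra and let $R$ be a subring of $A$ with $R\cap F=O_v$. For $x\in A$ put*
$$(R:x)=\{a\in F\mid ax\in R\}.$$
*Set $w(0)=\infty$ and $w(x)=(R:x)$ for $x\ne0$. Then $w:A\to\mathcal S\cup\{\infty\}$ is a quasi-valuation which extends $v$, and $O_w=R$.*

*Proof.* Since $R$ is an $O_v$-module, $(R:x)\in\mathcal S$. If $ax,by\in R$ then $(ab)(xy)\in R$, and if $ax,ay\in R$ then $a(x+y)\in R$. Hence
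$$(R:xy)\supseteq(R:x)(R:y),\qquad (R:x+y)\supseteq(R:x)\cap(R:y).$$
This gives (B2) and (B3), each of which is trivial when one of its three arguments is $0$. Next, $(R:x)\supseteq O_v$ iff $1\in(R:x)$ iff $x\in R$, so $O_w=R$. Finally, for $c\in F^\times$,
$$w(c)=c^{-1}(R\cap F)=c^{-1}O_v=v(c).$$
Q.E.D.

The case $A=E$ is the Main Theorem. Since $A$ need not be commutative or finite dimensional, Theorem 1.2 also contains the more general [Sa1, Theorem 9.34].

The next proposition is not needed for existence. It confirms that $w$ is the very quasi-valuation of [Sa1]. If a cut is represented by its left set, the *cut monoid* $\mathcal M(\Gamma_v)$ consists of the initial (downward closed) subsets of $\Gamma_v$. They are ordered by inclusion and added elementwise, and $\gamma\in\Gamma_v$ is identified with $(-\infty,\gamma]$. Sarussi's *filter quasi-valuation* $W$ is defined on $FR=\{r/s\mid r\in R,\ 0\ne s\in O_v\}$ by $W(0)=\infty$ and
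$$W(r/s)=\Big(\{v(b)\mid b\in O_v,\ r\in bR\}\cup(-\infty,0)\Big)-v(s)\qquad(r\neq0).$$
In the Main Theorem $FR=E$, because a domain of finite dimension over $F$ is a field.

**Proposition 1.3.** *The map $L(I)=\{v(b)\mid b\in F^\times,\ b^{-1}\in I\}$ is an isomorphism of ordered monoids $\mathcal S\to\mathcal M(\Gamma_v)$ fixing $\Gamma_v$. Moreover, $L(w(x))=W(x)$ for $0\ne x\in FR$.*

*Proof.* We have $L(I)=\{\gamma\in\Gamma_v\mid\gamma\le I\}$, so $L(I)$ is initial and $L$ fixes $\Gamma_v$. The inverse map sends an initial set $U$ to the union of the chain formed by $\{0\}$ and the modules $b^{-1}O_v$ with $v(b)\in U$. Both maps preserve inclusion. The modules $aJ$, $a\in I$, also form a chain, so every element of $IJ$ is a single product. Hence $L(IJ)=L(I)+L(J)$. Finally,
$$L(w(r/s))=\{v(b)\mid b\in F^\times,\ r\in sbR\}=\{v(b)\mid b\in F^\times,\ r\in bR\}-v(s).$$
This is $W(r/s)$, since $r\in bR$ whenever $v(b)<0$. Q.E.D.

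## §2 LO, GD, INC and K-dim

We turn to the properties of $R$, which can be proved directly in the ring.

*From here on, $E/F$ is a field extension of finite degree $n$, and $R$ is a subring of $E$ containing $O_v$.*

A prime $Q$ of $R$ *lies over* the prime $Q\cap O_v$. The four conditions of interest are as follows, where $P$ ranges over the primes of $O_v$ and $Q$ over those of $R$.

- LO (lying over): some prime of $R$ lies over $P$.
- GD (going down): if $P\subseteq Q\cap O_v$, some prime contained in $Q$ lies over $P$.
- GU (going up): if $P\supseteq Q\cap O_v$, some prime containing $Q$ lies over $P$.
- INC (incomparability): distinct primes lying over $P$ are incomparable.

We use two textbook facts about commutative rings. An ideal disjoint from a multiplicative set is contained in a prime disjoint from that set, and integral extensions satisfy LO ([Kap, Theorems 1 and 44]).

**Lemma 2.1.** *Let $P$ be a prime of $O_v$. Then $PR=\bigcup_{p\in P}pR$, and $sP=P$ for every $s\in O_v\setminus P$.*

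*Proof.* The ideals $pR$ form a chain, which gives the first claim. If $p\in P$, then $s\notin pO_v$, so $p=sa$ with $a\in O_v$. As $P$ is prime, $a\in P$. Q.E.D.

The next proof uses the same multiplicative set as [Sa1, Lemma 4.12]. The identity $sP=P$ replaces the analysis of positive isolated monoids made there.

**Proposition 2.2.** *$R$ satisfies GD. If $R\cap F=O_v$, then $R$ also satisfies LO.*

*Proof.* Let $P$ be a prime of $O_v$ and put $S=O_v\setminus P$. Let $T\ni1$ be a multiplicative subset of $R$ disjoint from $PR$. For $s\in S$ and $t\in T$, the relation $st\in PR=sPR$ would give $t\in PR$. Hence $PR$ is disjoint from $ST$, and so is some prime containing $PR$. That prime lies over $P$ and avoids $T$.

For GD, take $T=R\setminus Q$. For LO, take $T=\{1\}$. This is allowed because $1=pr$ with $p\in P$ and $r\in R$ would put $p^{-1}$ in $R\cap F=O_v$. Q.E.D.

The next two arguments are Sarussi's ([Sa1, 2.2–2.4 and 3.7]), included to keep the account self-contained.

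**Lemma 2.3.** *Elements $x_1,\dots,x_m$ of $E$ which are linearly dependent over $F$ satisfy a relation $\sum a_ix_i=0$ with all $a_i\in O_v$ and some $a_i=1$. Consequently, every finitely generated ideal of $R$ can be generated by at most $n$ elements.*

*Proof.* Divide a nontrivial relation by a coefficient of least value. This shows that from any list of more than $n$ generators of an ideal, one can be discarded. Q.E.D.

**Proposition 2.4.** *$R$ satisfies INC.*

*Proof.* Suppose that $Q\subsetneq Q'$ both lie over $P$, and take $x\in Q'\setminus Q$. Choose a relation $\sum_{i=0}^na_ix^i=0$ as in Lemma 2.3, and let $k$ be the least index with $a_k\notin P$. Then
$$x^k(a_k+a_{k+1}x+\dots+a_nx^{n-k})\in Q.$$
The second factor lies in $Q$, hence in $Q'$. Since $x\in Q'$, we get $a_k\in Q'\cap O_v=P$, a contradiction. Q.E.D.

**Corollary 2.5.** *Assume $R\cap F=O_v$. Then $\text{K-dim}\,R=\text{K-dim}\,O_v$. If $R$ satisfies GU, it also satisfies the height formula*
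$$\text{K-dim}\,R=h(Q)+\text{K-dim}(R/Q)\qquad(Q\in\operatorname{Spec}R).$$

*Proof.* Let $Q$ lie over $P$. By INC, contraction to $O_v$ preserves the length of a chain of primes. By GD, every finite chain descending from $P$ lifts to one descending from $Q$. Thus $h(Q)=h(P)$, and LO gives the equality of dimensions.

With GU in place of GD, the same argument gives $\text{K-dim}(R/Q)=\text{K-dim}(O_v/P)$. The height formula holds in $O_v$, whose primes form a chain, and so it holds in $R$. Q.E.D.

## §3 GU and the Prime Spectrum

In this section GU is reduced to a statement about units, and the upper bounds on the number of primes are reduced to Lemma 2.3. Neither argument needs the auxiliary valuations and quasi-valuations of [Sa1, §5].

Call an element $\mu$ of an abelian monoid containing $\Gamma_v$ *torsion over* $\Gamma_v$ if $k\mu=\gamma\in\Gamma_v$ for some $k\ge1$. Such an element is invertible, with inverse $(k-1)\mu-\gamma$.

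**Proposition 3.1.** *Suppose that $R=O_{w'}$, where $w'$ is a quasi-valuation on $E$ extending $v$ whose values on $E^\times$ are torsion over $\Gamma_v$, or merely invertible. Then $R$ satisfies GU.*

*Proof.* We first show that $1-ar$ is a unit of $R$ for $a\in I_v$ and $r\in R$, by the cancellation used in [Sa1, Lemma 5.3]. We may assume $a\ne0$. Since $w'(ar)\ge v(a)>0=w'(1)$, the element $y=(1-ar)^{-1}$ exists in $E$. From $y=1+ary$ we obtain
$$w'(y)\ge\min\{0,\ v(a)+w'(y)\}.$$
As $w'(y)$ is invertible and $v(a)>0$, we cannot have $w'(y)\ge v(a)+w'(y)$. So $w'(y)\ge0$, that is, $y\in R$.

Now let $Q$ and $P$ be primes with $Q\cap O_v\subseteq P$, and put $S=O_v\setminus P$. Suppose that some $s\in S$ lies in $Q+PR$. By Lemma 2.1, $s=q+sar$ with $q\in Q$, $a\in P$ and $r\in R$. Then $s=q(1-ar)^{-1}\in Q\cap O_v\subseteq P$, which is false. Hence $Q+PR$ is contained in a prime disjoint from $S$. This prime contains $Q$ and lies over $P$. Q.E.D.

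**Proposition 3.2.** *A set of pairwise incomparable primes of $R$ has at most $d=[E:F]_{\rm sep}$ members.*

*Proof.* The separable closure $F'$ of $F$ in $E$ has degree $d$, and every element of $E$ has a positive power in $F'$. Suppose that $Q_0,\dots,Q_d$ are pairwise incomparable. Choose $x_{ij}\in Q_j\setminus Q_i$ for $i\ne j$, and let $x_i$ be a positive power of $\prod_{j\ne i}x_{ij}$ lying in $F'$. Then $x_i\in Q_j$ exactly when $j\ne i$.

The $d+1$ elements $x_i$ are linearly dependent over $F$. By Lemma 2.3, some $x_i$ is an $O_v$-linear combination of the others. The others all lie in $Q_i$, so $x_i\in Q_i$, a contradiction. Q.E.D.

We can now state the Main Theorem together with its consequences.

**Theorem 3.3.** *Let $E/F$ be a finite field extension, and let $R$ be a subring of $E$ with field of fractions $E$ and $R\cap F=O_v$. Then:*

1. *$R=O_w$ for a quasi-valuation $w$ on $E$ extending $v$, namely the filter quasi-valuation.*
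2. *Every finitely generated ideal of $R$ can be generated by at most $[E:F]$ elements.*
3. *$R$ satisfies LO, GD and INC, and $\text{K-dim}\,R=\text{K-dim}\,O_v$.*
4. *If $R$ satisfies GU, then it satisfies the height formula.*
5. *If $R$ is the ring of a quasi-valuation on $E$ extending $v$ whose values on $E^\times$ are torsion over $\Gamma_v$, then $R$ satisfies GU.*
6. *$R$ has at most $[E:F]_{\rm sep}$ maximal ideals, and at most $[E:F]_{\rm sep}$ primes over each prime of $O_v$. Moreover,*
$$|\operatorname{Spec}O_v|\le|\operatorname{Spec}R|\le|\operatorname{Spec}I_E(R)|\le[E:F]_{\rm sep}\cdot|\operatorname{Spec}O_v|.$$

*Proof.* Part 1 is Theorem 1.2 with Proposition 1.3, and part 2 is Lemma 2.3. Parts 3 and 4 are Propositions 2.2 and 2.4 with Corollary 2.5. Part 5 is Proposition 3.1.

For part 6, the maximal ideals are pairwise incomparable, and by INC so are the primes over a fixed prime of $O_v$. Proposition 3.2 bounds both sets. Propositions 2.4 and 3.2 apply to any subring of $E$ containing $O_v$, in particular to $I_E(R)$, and this gives the last inequality. The first two inequalities are LO for $O_v\subseteq R$ and for the integral extension $R\subseteq I_E(R)$. Q.E.D.

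**Remark 3.4.** Theorem 3.3 covers every item of [Sa1, Theorem 9.38], with two differences in part 6.

First, the displayed inequalities are printed there with $\text{K-dim}\,O_v$ in place of $|\operatorname{Spec}O_v|$. In the upper bound this must be read as the number of primes, which in finite rank is $\text{K-dim}\,O_v+1$. Indeed, if $E=F$ and $R=O_v$ is a discrete valuation ring, then $R$ has dimension one and two primes.

Second, [Sa1] states the bounds under the hypothesis of part 5, which is not needed here. That hypothesis was already removed in [Sa3, §2] for the bounds on the fibres and on $\operatorname{Spec}R$, with $[E:F]$ in place of $[E:F]_{\rm sep}$. Finiteness of the set of maximal ideals is also announced there.
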